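# Analytic Denjoy flows, and ω-limit sets with infinitely many holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Denjoy's theorem fails for analytic vector fields on the torus as soon as one zero is allowed. We give an explicit family of trigonometric polynomial fields with a single zero, uncountably many of which are Denjoy flows with one stop point. We also show that every closed surface other than the sphere, the projective plane and the Klein bottle carries an analytic field, with only hyperbolic zeros, that has an ω-limit set with infinitely many complementary components. Both results come from a construction of wandering intervals for circle homeomorphisms with one non-flat asymmetric singularity. This answers a question of Kozlovski and van Strien.

## 1. Introduction

How much does analyticity restrict the ω-limit sets of a surface flow? On the sphere and the projective plane they are finite graphs, classified by Jiménez López and Llibre [JL]. Espín Buendía and Jiménez López [EJ] treated open subsets of the sphere, where infinite complexity can accumulate only at points outside the domain of analyticity. On other surfaces the main issue is recurrence, and with it Poincaré's question about wandering intervals.

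A *Denjoy homeomorphism* is an orientation-preserving circle homeomorphism with irrational rotation number whose minimal set is a Cantor set. The components of the complement of that set are its *gaps*. Its suspension is a *Denjoy flow*.

### Previous results

- A $C^2$ field without zeros on the torus is never a Denjoy flow (Denjoy [De]). An analytic circle homeomorphism is never a Denjoy homeomorphism, even if it has critical points (Yoccoz [Yo]).
- Counterexamples exist in the $C^\infty$ category. Hall [Ha] constructed a Denjoy homeomorphism with flat critical points, and Palmisano [Pa] a piecewise smooth one with a flat one-sided critical point. A Denjoy flow with a stop point in its minimal set can be made $C^\infty$ (Gutiérrez [Gu]).
- Cherry [Ch] constructed analytic torus flows with a transversally Cantor limit set. There the hole is the basin of a sink. Martens, van Strien, de Melo and Mendes [MSMM] classified such flows when the zeros contract area. See [MP] for smooth versions in higher genus.
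- In higher genus, affine interval exchanges can have wandering intervals [Le, MMY].
- Kozlovski and van Strien [KS, §1] state as unknown whether a circle homeomorphism can have wandering intervals if it has a power-law critical point whose two one-sided exponents are different and at least 1.

### New results

**Theorem A.** On $\mathbb R^2/(2\pi\mathbb Z)^2$ consider the vector field
$$X_t:\qquad \dot x=P,\quad \dot y=tP-\sin x\sin y,\qquad P=(1-\cos x)^2+1-\cos y .$$
Its only zero is the origin. For every $\epsilon>0$ there are uncountably many $t\in(0,\epsilon)$ with the following property. A homeomorphism carries the orbits of a Denjoy flow onto those of $X_t$, except that one orbit is split into the zero and its two separatrices.

For these $t$, all orbits other than the zero and its incoming separatrix have the same ω-limit set. It is locally the product of a Cantor set and an interval.

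By Denjoy's theorem the zero cannot be dispensed with.

**Theorem B.** Let $S$ be a closed connected analytic surface other than the sphere, the projective plane and the Klein bottle. There is an analytic vector field on $S$, all of whose zeros are hyperbolic, with an ω-limit set whose complement has infinitely many components. On the torus four zeros suffice.

The three excluded surfaces admit no nontrivial recurrence (see [Mk] for the Klein bottle). So the finiteness found in [JL] fails on every closed surface that does admit it.

Say that an orientation-preserving homeomorphism $f$ of $\mathbb R/\mathbb Z$, with lift $F$, has *type* $(\alpha,\beta)$ if it is $C^2$ with positive derivative away from $0$ and, for some $\theta>0$,
$$\frac{xF''(x)}{F'(x)}=\begin{cases}\alpha-1+O(|x|^\theta),&x\uparrow0,\\ \beta-1+O(|x|^\theta),&x\downarrow0.\end{cases}$$
Then $|F(x)-F(0)|$ is asymptotic to a constant times $|x|^\alpha$ on the left and $|x|^\beta$ on the right.

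**Theorem C.** Let $f$ have type $(\alpha,\beta)$ with $\alpha>1\ge\beta>0$. If $\beta<1$, assume that $\log\alpha/\log\beta$ is irrational. For irrational $\rho$, consider the unique map $F+t$ with rotation number $\rho$.

1. For uncountably many $\rho$ in every open interval, it is a Denjoy homeomorphism with infinitely many distinct orbits of gaps.
2. For a residual set of $\rho$, it is conjugate to a rotation.

For example, the theorem applies to $x\mapsto t+2x-x^2 \pmod 1$, $0\le x\le1$, which has type $(2,1)$. The case $\beta=1$ answers the question in [KS] affirmatively.

We do not settle the case of two different exponents both greater than 1. The zero in Theorem A is degenerate and the fields in Theorem B have saddle connections, so we make no claim about fields with hyperbolic zeros and no connections.

As in Hall's construction, we keep an interval wandering through a sequence of small perturbations. Hall's flat piece is replaced by a periodic orbit through the singularity that attracts on one side and repels on the other. When this orbit is destroyed, a longer one of the same kind appears. Its return map pushes almost all of each complementary interval towards one endpoint.

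## 2. Keeping an interval wandering

Let $F_t$, for $t$ in an open interval, be lifts of orientation-preserving circle homeomorphisms $f_t$. Assume that $F_t(x)$ is jointly continuous and strictly increasing in $t$. Assume also that $F_t$ is $C^2$ with positive derivative off $c_t+\mathbb Z$, where $c_t$ is continuous. Put $\nu_t=F_t''/F_t'$.

The family is *admissible* if, locally uniformly in $t$, there are $a,C>0$ and $0<\delta<1/2$ such that:

1. $|\nu_t(x)|\le C$ when $\operatorname{dist}(x,c_t+\mathbb Z)\ge\delta$;
2. $\nu_t(x)\le -a/|x-c_t|$ on $(c_t-\delta,c_t)$;
3. on $(c_t,c_t+\delta)$, either the inequality in 2 holds for the whole family, or $|\nu_t(x)|\le C|x-c_t|^{a-1}$ for the whole family.

A side of $c_t$ on which the inequality in 2 holds is called *concave*. The integral of $\max(\nu_t,0)$ over a period is bounded by a locally uniform constant $V$.

The rotation number $\operatorname{rot}(t)$ is continuous and nondecreasing, and takes each irrational value at most once. Let $W$ be the interior of its range. For $\rho\in W$ put
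$$\tau(\rho)=\max\{t:\operatorname{rot}(t)=\rho\}.$$
If $\rho\downarrow\rho_*$, then all parameters with rotation number $\rho$ tend to $\tau(\rho_*)$.

Suppose that $c_t$ is periodic, with rotation number $p/q$ in lowest terms. Put
$$O=\{F_t^j(c_t)+m: j,m\in\mathbb Z\},\qquad G=F_t^q-p.$$
The components of $\mathbb R\setminus O$ are called *cells*. Modulo 1 there are $q$ cells, and $f_t$ permutes them cyclically. The map $G$ preserves each cell. For $x$ in a cell $(u,v)$ put
$$r(x)=\frac{v-x}{x-u},\qquad \kappa(t)=\sup_{x\notin O}\frac{r(Gx)}{r(x)}.$$

If $\kappa(t)<1$, then $G(x)>x$ off $O$. It follows that $F_s^q-p>\mathrm{id}$ for $s>t$, and so $t=\tau(p/q)$. When such a parameter $t$ exists, we call $p/q$ *good*.

We use Denjoy's theorem in the following form [He, Ch. VI]: a piecewise $C^1$ circle homeomorphism whose derivative has a logarithm of bounded variation is not a Denjoy homeomorphism.

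**Lemma 1.** Let the family be admissible, and let $\rho_*\in W$ be irrational or good. Then every rational $\rho>\rho_*$ close enough to $\rho_*$ is good, and $\kappa(\tau(\rho))\to0$ as $\rho\downarrow\rho_*$. If $\rho_*$ is irrational, the singular point of $f_{\tau(\rho_*)}$ lies in its minimal set.

*Proof.* Suppose $c_t$ is periodic, and let $x$ lie in the cell $I=(u,v)$. Then
$$\frac{r(F_tx)}{r(x)}=\frac{\int_0^1F_t'(x+s(v-x))\,ds}{\int_0^1F_t'(x-s(x-u))\,ds}\le\exp\int_I\max(\nu_t,0).\tag{1}$$

Now suppose $I$ lies within $\delta$ of $c_t$ on a concave side. Let $D$ be the distance from $c_t$ to the farther endpoint of $I$, and put $w(I)=|I|/D\le1$. On $I$ we have $\nu_t\le-a/D$. The two arguments of $F_t'$ in (1) differ by $s|I|$, so the upper integrand is at most $e^{-asw(I)}$ times the lower one. The lower integrand increases with $s$, so at least half of its integral comes from $s\ge1/2$. Hence the quotient in (1) is at most
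$$\tfrac12\bigl(1+e^{-aw(I)/2}\bigr)\le e^{-bw(I)},\qquad b=\tfrac12(1-e^{-a/2}).$$

Define a *$k$-ladder* to be a set of $k$ points on one concave side whose distances from $c_t$ satisfy $d_1<\delta$ and $0<d_{i+1}<d_i/2$. Put $d_{k+1}=0$. If $O$ contains a $k$-ladder, the cells between distances $d_{i+1}$ and $d_i$ contribute at least $1/2$ to $\sum w(I)$, for each $i$. Multiplying (1) over the cycle of cells gives
$$\kappa(t)\le e^{V-bk/2}.\tag{2}$$

Put $t_*=\tau(\rho_*)$ and $c=c_{t_*}$. For rational $\rho\in W$, the intermediate value theorem gives a parameter $t$ at which $c_t$ is periodic with rotation number $\rho$. This parameter decreases to $t_*$ as $\rho\downarrow\rho_*$. By (2) it suffices to show that, for each $k$, the orbit of $c_t$ contains a $k$-ladder when $t>t_*$ is close to $t_*$.

*Suppose $\rho_*$ is irrational.* The minimal set $M$ of $f_{t_*}$ accumulates at $c$ from a concave side. Otherwise $M$ is a Cantor set, and a one-sided neighbourhood of $c$ on each concave side lies in a gap. Replace $f_{t_*}$ on that gap by the affine map with the same end values. The new map agrees with $f_{t_*}$ on $M$, and the logarithm of its derivative has bounded variation. This contradicts Denjoy's theorem.

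Thus $c\in M$. Its orbit is dense in $M$, so it contains a $k$-ladder. The ladder consists of finitely many iterates, so it persists for nearby $t$.

*Suppose $\rho_*=p/q$ is good.* Put $G_t=F_t^q-p$. For $t>t_*$ we have $G_t>\mathrm{id}$, so the full $G_t$-orbit of $c_t$ meets every interval $[x,G_tx]$. Choose $c-\delta<x_1<\dots<x_k<c$ with
$$c-x_{i+1}<\tfrac12(c-G_{t_*}x_i).$$
For $t$ near $t_*$, one orbit point from each $[x_i,G_tx_i]$ gives a $k$-ladder. ∎

In particular, good rationals are dense in $W$.

### Successors

Fix a good rational $p/q$. Write $t_*=\tau(p/q)$ and $G_t=F_t^q-p$, and let $O_*$ be the set $O$ at $t_*$. Choose $p',q'$ with $p'q-pq'=1$ and $1\le q'\le q$. The reduced fractions
$$\rho_n=\frac{p'+np}{q'+nq}\qquad(n\ge2)$$
decrease to $p/q$. By Lemma 1 they are good for large $n$, and we then call them *successors* of $p/q$. Put $t_n=\tau(\rho_n)$ and let $O_n$ be the set $O$ at $t_n$. We have $t_n\downarrow t_*$ and $\kappa(t_n)\to0$.

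Number the points of $O_n$ in increasing order. The map $F_{t_n}$ shifts the index by $p'+np$, and translation by 1 shifts it by $q'+nq$. So $G_{t_n}$ shifts it by $q(p'+np)-p(q'+nq)=1$. Therefore
$$\text{the cells of }O_n\text{ are the intervals }(z,G_{t_n}z),\quad z\in O_n.\tag{3}$$

Call nondegenerate closed arcs $J_1,\dots,J_k$ *independent at $t$* if the arcs $f_t^m(J_i)$, for $m\in\mathbb Z$ and $1\le i\le k$, are pairwise disjoint. Independent arcs contain no periodic points. We use the same notation for points and arcs of the circle and for their lifts.

**Lemma 2.** Let $J_1,\dots,J_k$ be independent at $t_*$. Let $z\notin O_*$ lie in none of their $f_{t_*}$-iterates. Suppose that, along a subsequence, there are points $z_n\in O_n$ with $z_n\to z$. Then $J_1,\dots,J_k$ are independent at $t_n$ for all large $n$ in the subsequence.

*Proof.* Every nonperiodic $f_{t_*}$-orbit meets $[z,G_{t_*}z)$ exactly once. Since $J_i$ misses the orbit of $z$, some iterate $f_{t_*}^{m_i}(J_i)$ lies in $(z,G_{t_*}z)$. These $k$ arcs are disjoint, and they lie in an interval $(u,v)$ with $z<u<v<G_{t_*}z$. For large $n$ the arcs $f_{t_n}^{m_i}(J_i)$ are still disjoint and still lie in $(u,v)$.

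By (3), $I_n=(z_n,G_{t_n}z_n)$ is a cell of $O_n$, and its endpoints converge to $z$ and $G_{t_*}z$. Let $H_n$ be the first return map of $f_{t_n}$ to $I_n$. Then
$$r(H_nu)\le\kappa(t_n)\,r(u)\to0.$$
So $H_nu\to G_{t_*}z>v$. Once $H_nu>v$, all $H_n$-iterates of $[u,v]$ are pairwise disjoint. Since $f_{t_n}$ permutes the cells cyclically, so are all its $f_{t_n}$-iterates. ∎

**Lemma 3.** Let $\sigma_1<\sigma_2<\cdots$ be good rationals in a compact subinterval of $W$, each a successor of the previous one. Their limit $\sigma$ is irrational, and $\tau(\sigma_k)\to\tau(\sigma)$.

If some arcs are independent at $\tau(\sigma_k)$ for all large $k$, then all iterates of their interiors under $f_{\tau(\sigma)}$ are pairwise disjoint. In that case $f_{\tau(\sigma)}$ is a Denjoy homeomorphism.

*Proof.* Write $\sigma_k=p_k/q_k$. Then $q_{k+1}\ge2q_k$ and $\sigma_{k+1}-\sigma_k=1/(q_kq_{k+1})$. Hence
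$$0<q_k\sigma-p_k\le2/q_{k+1}\to0,$$
so $\sigma$ is irrational. The increasing sequence $\tau(\sigma_k)$ converges to the unique parameter with rotation number $\sigma$.

An overlap between two given iterates of open arcs persists under small changes of $t$, so no overlap occurs in the limit. Such open arcs contain no recurrent points, so they miss the minimal set. ∎

**Remark 4.** In both constructions below, infinitely many successors are acceptable at each stage, and they converge to the current rational. So we can keep all later rationals in any prescribed neighbourhood of the current one. Likewise we can keep, in the limit, any open condition on $t$ that holds at the current stage. By making two choices at each stage, and confining their continuations to disjoint closed intervals, we obtain uncountably many limits $\sigma$.

## 3. Proof of Theorem C

The family $F_t=F+t$ is admissible, with $c_t=0$ and $W=\mathbb R$. To apply Lemma 2 we need to control the position of $O_n$.

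**Lemma 5.** Let $p/q$ be good. Every nonempty open interval $Z$ meets $O_n$ for infinitely many $n$.

*Proof.* Let $I^-=(-\ell,0)$ and $I^+=(0,\ell')$ be the cells of $O_*$ adjacent to $0$. Each map $F_t^j+m$ depends continuously on $t$ and preserves $O_n$ at $t=t_n$. So, after shrinking $Z$ and moving it by such a map, we may assume $Z\subset I^-$.

Put $R_t=F_t^{q'}-p'$. The map $R_{t_*}$ shifts the index in $O_*$ by $q'p-p'q=-1$, so it sends $I^+$ onto $I^-$. Choose nondegenerate compact intervals $A\subset Z$ and $B\subset I^+$ such that $R_{t_*}(B)$ lies in $Z$, strictly to the right of $A$. Put
$$y_k(t)=G_t^{-k}(0),\qquad x_m(t)=G_t^m(0).$$

**Claim.** There are $t>t_*$ arbitrarily close to $t_*$, and $k,m\ge1$, with $y_k(t)\in A$ and $x_m(t)\in B$.

Assume the claim. Then $y_k(t)<R_tx_m(t)$, and both points lie in $Z$. As $s$ decreases from $t$ to $t_*$, the point $y_k(s)$ increases to $0$ and $R_sx_m(s)$ decreases to $-\ell$. So they meet at some $s>t_*$, at a point of $Z$. With $n=k+m$, this gives
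$$F_s^{q'+nq}(0)=p'+np.$$
This equation has only one solution $s$, and $n\to\infty$ as $t\downarrow t_*$. Hence $s=t_n$ when $t$ is close to $t_*$, and $O_n$ meets $Z$. It remains to prove the claim.

*Local form.* Put $\varepsilon=G_t(0)>0$ and $L=\log(1/\varepsilon)$. We use $L$ as the parameter; it increases continuously to $\infty$ as $t\downarrow t_*$. The points $f_{t_*}^j(0)$, $0<j<q$, are nonsingular. So near $0$ the map $G_t$ is $F$ followed by a local diffeomorphism whose derivative is jointly continuous. For a small fixed $\eta>0$, uniformly for $t$ near $t_*$,
$$\varepsilon-G_t(x)\asymp|x|^\alpha\quad(-\eta\le x<0),\qquad G_t(x)-\varepsilon\asymp x^\beta\quad(0<x\le\eta).\tag{4}$$

*The backward orbit.* By (4), $|y_1|^\alpha\asymp\varepsilon$, so $|y_k|\ge\varepsilon$ for all $k\ge1$. As long as $y_{k+1}\ge-\eta$, it follows that
$$|y_{k+1}|^\alpha\asymp\varepsilon+|y_k|\asymp|y_k|.$$
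Taking logarithms and summing a geometric series gives
$$\bigl|\log(1/|y_k|)-\alpha^{-k}L\bigr|\le C_0.\tag{5}$$
Now $y_k\ge G_t(-\eta)$ implies $y_{k+1}\ge-\eta$, and $G_t(-\eta)$ stays below a negative constant. By induction, there is a constant $U_0$ such that (5) holds whenever $k\ge1$ and $\alpha^{-k}L\ge U_0$.

The intervals $G_{t_*}^j(A)$ converge to $0$, and $xG_{t_*}'(x)/G_{t_*}(x)\to\alpha>1$ as $x\uparrow0$. So their lengths in the coordinate $\log(1/|x|)$ tend to infinity. Fix $j$ and $U\ge U_0$ such that, in this coordinate, $G_{t_*}^j(A)$ contains $[U-C_0,U+1+C_0]$ in its interior. The same holds for $G_t^j(A)$ when $t$ is near $t_*$. By (5), for large $L$,
$$L\in[\alpha^kU,\ \alpha^k(U+1)]\ \Longrightarrow\ y_{k+j}\in A.\tag{6}$$

*The forward orbit when $\beta<1$.* Here $x_1=\varepsilon$, and (4) gives $x_{m+1}\asymp x_m^\beta$. Thus $\log(1/x_m)=\beta^{m-1}L+O(1)$ until the orbit leaves $(0,\eta]$. The logarithmic lengths of $G_{t_*}^{-j}(B)$ tend to infinity. As above, there is $U'>0$ such that the forward orbit of $0$ meets $B$ whenever $L$ is large and
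$$L\in[\beta^{-m}U',\ \beta^{-m}(U'+1)]\quad\text{for some }m.$$
Since $\log\alpha/\log\beta$ is irrational, this holds for $L=\alpha^kU$ for infinitely many $k$. Together with (6), this proves the claim.

*The forward orbit when $\beta=1$.* Put $\mu=G_{t_*}'(0+)$. Letting $x\downarrow0$ in the definition of $\kappa$ gives $\mu\ge1/\kappa(t_*)>1$. Fix $z\in B$, and let $m(L)$ be the least $m$ with $x_m\ge z$.

Let $1<\mu_-<\mu<\mu_+$. For $\eta<z$ small enough and $t$ near $t_*$, the quotient $(G_t(x)-\varepsilon)/x$ lies in $[\mu_-,\mu_+]$ on $(0,\eta]$. Hence
$$\varepsilon\mu_-^{m-1}\le x_m\le\varepsilon\mu_+^m/(\mu_+-1)$$
until the orbit leaves $(0,\eta]$. After that it passes $z$ in a bounded number of steps. Therefore $m(L)/L\to1/\log\mu$.

For large $k$, the value $m$ of $m(L)$ at the left end of the window in (6) is thus smaller than its value at the right end. So $x_m\ge z$ at the left end and $x_m<z$ at the right end. By continuity $x_m=z$ somewhere in the window, which proves the claim. ∎

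**Proof of part 1.** We construct good rationals $\sigma_k$ in the given interval, and arcs $J_1,J_2,\dots$, such that $J_1,\dots,J_k$ are independent at $\tau(\sigma_k)$. Start with any good $\sigma_1$ in the interval and a small arc $J_1$ inside a cell.

At stage $k$, select an endpoint $e_k$ of one of $J_1,\dots,J_k$. Do this so that every endpoint of every arc is selected infinitely often.

Away from the periodic orbit, the iterates of $J_1,\dots,J_k$ form a locally finite family of disjoint closed arcs. So there is a nonperiodic point $z$ within $1/k$ of $e_k$ that lies in none of them. By Lemma 5, $z$ is a subsequential limit of points of $O_n$. By Lemma 2, there are infinitely many successors $\sigma_{k+1}$ of $\sigma_k$ such that, at $\tau(\sigma_{k+1})$:

- the arcs $J_1,\dots,J_k$ are independent;
- some iterate of $0$ is at distance less than $2/k$ from $e_k$.

Choose one, and preserve the second condition from then on, as in Remark 4. By local finiteness again, we can add a small arc $J_{k+1}$ and keep independence.

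By Lemma 3 the limit map is a Denjoy homeomorphism, and the interiors of the $J_i$ miss its minimal set $M$. By Lemma 1, $M$ contains the orbit of $0$, and hence both endpoints of every $J_i$. So each $\operatorname{int}J_i$ is a gap. These gaps lie in distinct orbits, because all their iterates are pairwise disjoint. Remark 4 gives uncountably many rotation numbers.

**Proof of part 2.** Fix an open arc $Z$, and consider the irrational $\rho$ for which the $f_{\tau(\rho)}$-orbit of $0$ meets $Z$. This set is open in the irrationals. It is dense, by Lemma 5, the density of good rationals and the right continuity of $\tau$. Intersect these sets over a countable base of arcs. For $\rho$ in the intersection the orbit of $0$ is dense. This orbit lies in $M$, so $M$ is the whole circle. ∎

## 4. Proof of Theorem A

Away from the zeros $\dot x>0$, and the orbits of $X_t$ are graphs of solutions of
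$$\frac{dy}{dx}=t-\frac{\sin x\sin y}{P}.\tag{7}$$
We work in the strip $[-\pi,\pi]\times\mathbb R$. Let $F_t$ be the map $y(-\pi)\mapsto y(\pi)$.

The zero turns out to be a "fake saddle"; see [Ma] for such points. We compute its transition map using the following normal form [Ta, IY]. Consider a smooth family of planar fields near a zero with one negative and one zero eigenvalue. For each finite $k$, it is orbitally equivalent to
$$\dot\xi=h(\xi,t),\qquad\dot\eta=-\eta,$$
by a change of coordinates that is $C^k$ in the variables and the parameter.

**Lemma 6.** Let $|t|<\sqrt8$ and $\lambda=\exp\bigl(\pi t/\sqrt{8-t^2}\bigr)$. Exactly one orbit tends to the origin in forward time, and exactly one in backward time. Together with the origin they form a graph
$$y=tx^3/4+O(x^4).$$
Count this graph and its translates by $2\pi\mathbb Z$ as solutions of (7), and let $c_t$ be its value at $x=-\pi$. Then $F_t$ is a homeomorphism, and $F_t(y)$ and $c_t$ are continuous in all variables. Locally uniformly in $t$,
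$$(y-c_t)\frac{F_t''(y)}{F_t'(y)}\longrightarrow\begin{cases}\lambda^2-1,&y\uparrow c_t,\\ \lambda^{-2}-1,&y\downarrow c_t.\end{cases}\tag{8}$$

*Proof.* The field has no linear part at the origin. Its quadratic part is $y$ times the linear field
$$(y/2,\ -x+ty/2).$$
This is a clockwise focus or centre, with eigenvalues $(t\pm i\sqrt{8-t^2})/4$. A half-turn multiplies the radius by $\lambda$.

Blow up the origin in polar coordinates and divide the field by the radius. On the exceptional circle the only zeros are the two directions $y=0$. Both half-circles run from the negative to the positive $x$-direction. The upper one follows the linear field forwards, and the lower one follows it backwards.

*The two zeros.* Both are visible in the chart $y=ux$, as the halves $x\le0$ and $x\ge0$ of a neighbourhood of $(x,u)=(0,0)$. There $X_t/x$ is the analytic field
$$\dot x=xE,\qquad \dot u=(t-u)E-\frac{\sin x\sin(ux)}{x^2},$$
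where
$$E=P/x^2=x^2/4+u^2/2+O(x^4+x^2u^4).$$
Its eigenvalues are $0$ and $-1$, and its stable manifold is $x=0$. A centre manifold has the form $u=tx^2/4+O(x^3)$, and on it $\dot x=x^3/4+O(x^4)$.

Apply the normal form near a given parameter, with $k$ large, and translate the zero to $\xi=0$. We obtain
$$\dot\xi=\xi^3g(\xi,t),\qquad\dot\eta=-\eta,$$
where $g>0$ is $C^2$ and $\xi$ has the sign of $x$. The field $X_t$ has this direction for $x>0$ and the opposite one for $x<0$.

A neighbourhood of the exceptional circle is covered by these two half-neighbourhoods and two flow boxes. So the two halves of $\eta=0$ are the only orbits tending to the origin, and all other nearby orbits pass it above or below.

*The transition map.* Fix small $\xi_0,\eta_0>0$ and one of the two sides. We omit $t$ from the notation; all estimates are locally uniform in it. Put
$$\Phi_\pm(s)=\int_s^{\xi_0}\frac{d\xi}{\xi^3g(\pm\xi)}.$$
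The orbit through $\xi=\pm s$, $|\eta|=\eta_0$ meets $\xi=\pm\xi_0$ at $|\eta|=\eta_0e^{-\Phi_\pm(s)}$.

The passage along the half-circle, between the sections $|\eta|=\eta_0$, sends $\xi=-s$ to $\xi=H(s)$. Here $H$ is a $C^2$ diffeomorphism with $H(0)=0$. The number $H'(0)$ does not depend on $\eta_0$, because $\xi^3g$ has no linear term. Let $\eta_0\to0$. The ratio of $|\xi|$ to the radius has the same limit at both zeros, and the first variation along the exceptional circle is that of the quadratic part. Hence $H'(0)=\lambda$ above and $H'(0)=\lambda^{-1}$ below.

In the coordinate $w=\log(\eta_0/|\eta|)$, the full transition from $\xi=-\xi_0$ to $\xi=\xi_0$ is $\Psi=\Phi_+\circ H\circ\Phi_-^{-1}$. With $s=\Phi_-^{-1}(w)$,
$$\Psi'(w)=\Gamma(s):=H'(s)\Bigl(\frac{s}{H(s)}\Bigr)^3\frac{g(-s)}{g(H(s))},\qquad \Psi''(w)=-s^3g(-s)\Gamma'(s).$$
The function $\Gamma$ is $C^1$ up to $s=0$. So $\Psi'\to H'(0)^{-2}$ and $\Psi''\to0$ as $w\to\infty$.

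In the coordinate $v=|\eta|$ the transition is $T(v)=\eta_0e^{-\Psi(w)}$. As $v\to0$ we get $T(v)\to0$, $vT'(v)\to0$, and
$$\frac{vT''(v)}{T'(v)}=\Psi'-1-\frac{\Psi''}{\Psi'}\longrightarrow H'(0)^{-2}-1.$$
Near $c_t$, the map $F_t$ is this transition composed on both sides with $C^2$ diffeomorphisms that depend continuously on $t$. These compositions do not change the limit. This proves (8) and the continuity statements. ∎

**Admissibility.** Let $t<t'$, and let $y,\tilde y$ be the corresponding solutions with the same value at $-\pi$. By comparison, $y<\tilde y$ on $(-\pi,0)$. Equality at $x=0$ is impossible at a regular point, again by comparison. It is also impossible at a zero, since Lemma 6 would then give
$$\tilde y-y=(t'-t)x^3/4+O(x^4)<0$$
for small $x<0$. So the inequality persists up to $x=\pi$, and $F_t<F_{t'}$.

Rescale $y$ so that the period is 1. For $0<t<\sqrt8$ we have $\lambda>1$, so by (8) the family is admissible, with both sides concave. For $t=0$, equation (7) is invariant under $x\mapsto-x$, so $F_0=\mathrm{id}$. Thus $\operatorname{rot}(t)>0$ for $t>0$, and $\operatorname{rot}(t)\to0$ as $t\downarrow0$.

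**Symmetry.** The exponents $\lambda^{2}$ and $\lambda^{-2}$ are reciprocal, so the argument of Lemma 5 does not apply. We use a symmetry instead. Equation (7) is invariant under $(x,y)\mapsto(-x,-y)$. Hence
$$F_t^{-1}(y)=-F_t(-y),\qquad F_t(c_t)=-c_t,$$
and so $-F_t^j(c_t)=F_t^{1-j}(c_t)$.

Suppose $c_t$ is periodic with rotation number $p/q$. Then $O=-O$. If $0\in O$, say $F_t^j(c_t)=-m$, then $F_t^{1-j}(c_t)=m$, and so $(2j-1)p=-2mq$. Consequently
$$p\text{ odd}\ \Longrightarrow\ 0\notin O.\tag{9}$$

**The construction.** By Lemma 1 there is a good rational $\sigma_1$ with odd numerator and $0<\tau(\sigma_1)<\epsilon$. By (9), a small interval $J=[-d,d]$ is independent at $\tau(\sigma_1)$.

Suppose $J$ is independent at $t_*=\tau(p/q)$, where $p/q$ is good and $p$ is odd. Every second successor has odd numerator $p'+np$. For these $n$, by (9), the point $0$ lies in a cell of $O_n$, and this cell has the form $(z_n,-z_n)$. By (3),
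$$z_n+G_{t_n}(z_n)=0.$$
The maps $\mathrm{id}+G_t$ are increasing homeomorphisms depending continuously on $t$. So $z_n$ converges to the solution $z$ of $z+G_{t_*}(z)=0$.

Let $(-\ell,\ell)$ be the cell of $O_*$ containing $J$. Independence gives $G_{t_*}(-d)>d$, while $G_{t_*}(-\ell)=-\ell$. So $-\ell<z<-d$, and $J\subset(z,G_{t_*}z)$. Therefore $z$ lies in no iterate of $J$. By Lemma 2, $J$ is independent at $t_n$ for all large $n$ with $p'+np$ odd.

Repeat this step indefinitely. Lemma 3 and Remark 4 give uncountably many $t\in(0,\epsilon)$ for which $f_t$ is a Denjoy homeomorphism.

Finally, let $y(x;y_0)$ be the solution with value $y_0$ at $-\pi$. It is continuous in $x$, and for each $x$ it is an increasing bijection in $y_0$. Hence it is jointly continuous. So $(x,y_0)\mapsto(x,y(x;y_0))$ induces the required homeomorphism from the suspension of $f_t$ to the torus. A forward orbit that does not end at the zero is a full forward orbit of the suspension. Its ω-limit set is therefore the suspension of the Cantor minimal set. ∎

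## 5. Proof of Theorem B

We realize a map of type $(2^{3/4},1)$ as a return map, using two standard facts.

- Analytic fields can be glued along analytic transversals by any analytic diffeomorphism, since the flow supplies analytic collar charts.
- Analytic manifolds embed analytically in Euclidean space [Gr]. Hence smooth maps between them can be approximated by analytic ones, and diffeomorphic closed analytic surfaces are analytically diffeomorphic.

**A plug with unequal exponents.** For $0<|b|<1$ consider the planar field
$$Y_b=\bigl(2y+2bx(1-x),\ (2-3x)(x+by)\bigr).$$
The polynomial $K=y^2-x^2+x^3$ satisfies $Y_bK=2b(2-3x)K$, so the nodal cubic $K=0$ is invariant. The field has three zeros:

- a saddle at the origin, with eigenvalues $2(b\pm1)$;
- the point $(2/3,-2b/9)$ inside the loop of the cubic, where the linear part has trace $-2b/3$ and determinant $4-4b^2/3$;
- a point with $x=1-b^{-2}<0$.

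Thus the loop is a homoclinic orbit. It surrounds a hyperbolic source if $b<0$ and a hyperbolic sink if $b>0$.

Take a thin neighbourhood of the closed disc bounded by the loop. Choose it to be bounded by two orbit segments and by two short transversals to the other two separatrices. We call the transversals the *entrance* and the *exit*, and the neighbourhood a *plug*. It contains exactly two zeros.

Orbits entering on one side of the incoming separatrix pass the saddle once. On the other side they follow the loop and pass the saddle twice. Put $\gamma=(1-b)/(1+b)$. If $\gamma$ is irrational, the saddle is $C^\infty$ linearizable by Sternberg's theorem [St]. Each passage is then $v\mapsto v^\gamma$ in suitable smooth coordinates. So the map from entrance to exit extends to a homeomorphism with one-sided exponents $\gamma^2$ and $\gamma$. It satisfies the estimates in the definition of type, since these are preserved under composition and the exponents multiply.

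Take two plugs, with $\gamma_1=\sqrt2$ and $\gamma_2=2^{-1/4}$. The first contains a source and the second a sink. Glue the exit of the first to the entrance of the second, matching the separatrices and placing the two loops on opposite sides. The combined plug has exponents
$$(\gamma_1^2\gamma_2,\ \gamma_1\gamma_2^2)=(2^{3/4},1).$$

**Closing up.** Parametrize the entrance analytically by $[-\frac12,\frac12]$, with the separatrix at $0$ and the exponent $2^{3/4}$ on the left. Attach infinite half-strips with constant flow to the entrance and the exit.

Near each of the two boundary orbits, the flow gives analytic product coordinates: the entrance parameter, and the time since entrance. These coordinates extend slightly beyond the boundary. Use them to identify the two boundary orbits. We obtain an open analytic cylinder, in which the entrance has become a closed transversal $\Sigma=\mathbb R/\mathbb Z$.

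Beyond the exit the flow is a product. Choose a smooth closed transversal there, and approximate it by an analytic one, $\Sigma'$. Parametrize $\Sigma'$ analytically by $\mathbb R/\mathbb Z$ so that the transition $f:\Sigma\to\Sigma'$ preserves orientation. Then $f$ has type $(2^{3/4},1)$.

Keep the compact cylinder between $\Sigma$ and $\Sigma'$, and glue $\Sigma'$ to $\Sigma$ by $y\mapsto y+t$. The result is an analytic field on a torus, with four hyperbolic zeros and return map $f_t=f+t$. By Theorem C, choose $t$ so that $f_t$ has a Cantor minimal set $M$ with infinitely many orbits of gaps. By Lemma 1, $0\in M$.

**The limit set.** Let $\Omega$ be the ω-limit set of a point of $\Sigma$ whose $f_t$-orbit avoids $0$. Then $\Omega\cap\Sigma=M$.

Let $J$ be a gap whose endpoints are not on the orbit of $0$. This excludes at most one orbit of gaps. The union $U_J$ of the orbits through $J$ is open, connected and disjoint from $\Omega$. We show that $\partial U_J\subset\Omega$.

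Let $z_k\in U_J$ converge to $z\notin U_J$. The point $z_k$ lies on the orbit arc from some $y_k\in f_t^{m_k}(J)$ to its first return. After passing to a subsequence, there are two cases.

- If $m_k$ is constant, then $z$ lies on the arc starting from an endpoint of that gap. So $z\in\Omega$.
- If $|m_k|\to\infty$, the lengths of the gaps tend to zero, and we may assume that the gaps converge to a point $y$ from one side. The corresponding orbit arcs have a Hausdorff limit that depends only on $y$ and the side. It is an orbit arc if $y\ne0$, and a chain of separatrices if $y=0$. The arcs starting from the endpoints of these gaps lie in $\Omega$ and have the same limit. So again $z\in\Omega$.

Thus $U_J$ is a component of the complement of $\Omega$. Distinct orbits of gaps give distinct components. This proves the theorem for the torus.

**Other surfaces.** Every other surface in the statement is a connected sum $\mathbb T^2\#S'$. On $S'$ take the gradient of an analytic Morse function with respect to an analytic metric. Its zeros are hyperbolic. Remove a small disc around one of its sinks, and a small disc around the source on the torus, both bounded by analytic transversal circles. Glue along these circles.

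The modification takes place inside a homoclinic loop, which no orbit through $\Sigma$ enters. So $\Omega$ and the components $U_J$ are unchanged. ∎

## References

- [Ch] T. M. Cherry, Analytic quasi-periodic curves of discontinuous type on a torus, *Proc. London Math. Soc.* 44 (1938).
- [De] A. Denjoy, Sur les courbes définies par les équations différentielles à la surface du tore, *J. Math. Pures Appl.* 11 (1932).
- [EJ] J. G. Espín Buendía and V. Jiménez López, A topological characterization of the ω-limit sets of analytic vector fields on open subsets of the sphere, arXiv:1711.00567.
- [Gr] H. Grauert, On Levi's problem and the imbedding of real-analytic manifolds, *Ann. of Math.* 68 (1958).
- [Gu] C. Gutiérrez, Smoothing continuous flows on two-manifolds and recurrences, *Ergodic Theory Dynam. Systems* 6 (1986).
- [Ha] G. R. Hall, A $C^\infty$ Denjoy counterexample, *Ergodic Theory Dynam. Systems* 1 (1981).
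- [He] M. Herman, Sur la conjugaison différentiable des difféomorphismes du cercle à des rotations, *Publ. Math. IHÉS* 49 (1979).
- [IY] Yu. Il'yashenko and S. Yakovenko, Finitely-smooth normal forms of local families of diffeomorphisms and vector fields, *Russian Math. Surveys* 46 (1991).
- [JL] V. Jiménez López and J. Llibre, A topological characterization of the ω-limit sets for analytic flows on the plane, the sphere and the projective plane, *Adv. Math.* 216 (2007).
- [KS] O. Kozlovski and S. van Strien, Asymmetric unimodal maps with non-universal period-doubling scaling laws, arXiv:1907.05812.
- [Le] G. Levitt, La décomposition dynamique et la différentiabilité des feuilletages des surfaces, *Ann. Inst. Fourier* 37 (1987).
- [Ma] D. Marín, Fake saddles and their transition maps, arXiv:2509.12941.
- [Mk] N. Markley, The Poincaré–Bendixson theorem for the Klein bottle, *Trans. Amer. Math. Soc.* 135 (1969).
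- [MMY] S. Marmi, P. Moussa and J.-C. Yoccoz, Affine interval exchange maps with a wandering interval, arXiv:0805.4737.
- [MP] L. Marchese and L. Palmisano, Higher genus Cherry flows and full families of GIETs, arXiv:2608.30965.
- [MSMM] M. Martens, S. van Strien, W. de Melo and P. Mendes, On Cherry flows, *Ergodic Theory Dynam. Systems* 10 (1990).
- [Pa] L. Palmisano, A Denjoy counterexample for circle maps with an half-critical point, arXiv:1401.7863.
- [St] S. Sternberg, On the structure of local homeomorphisms of Euclidean $n$-space, II, *Amer. J. Math.* 80 (1958).
- [Ta] F. Takens, Partially hyperbolic fixed points, *Topology* 10 (1971).
- [Yo] J.-C. Yoccoz, Il n'y a pas de contre-exemple de Denjoy analytique, *C. R. Acad. Sci. Paris* 298 (1984).
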